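\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
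\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dd}{\mathrm{d}}

\title{\bf Mean-field games of optimal stopping:\\ a short proof of the existence of weak equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Possama\"i and Talbi proved that a mean-field game of optimal stopping with interacting Lipschitz dynamics has a randomised equilibrium whenever the criterion is continuous, and concave in the law chosen by the player. We give a simpler proof of this theorem. Strategies are described by the joint law of the stopping time and the noise, one contraction estimate takes care of the dynamics, and Brouwer's theorem produces the equilibrium. The argument needs no set-valued analysis, no truncation of the coefficients, no tightness estimate for the state and no limit of martingale problems. It applies to degenerate volatilities and to quasi-concave criteria.

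\medskip
\noindent{\bf Keywords:} mean-field games, randomised stopping times, existence of equilibria.
\end{abstract}

\section{Introduction}

Mean-field games, which go back to Lasry and Lions \cite{LL} and to Huang, Malham\'e, and Caines \cite{HMC}, describe a large population through one representative player. She optimises against a given distribution of the population, and her optimal behaviour must reproduce that distribution. Existence of an equilibrium is thus a fixed-point problem, whose difficulty depends a great deal on the choice of the unknown.

\medskip
Games in which the decision is a stopping time were studied by Carmona, Delarue, and Lacker \cite{CDL} and by Nutz \cite{Nutz} with probabilistic tools, and by Bertucci \cite{Ber} through obstacle problems. Bouveret, Dumitrescu, and Tankov \cite{BDT} and Dumitrescu, Leutscher, and Tankov \cite{DLT} obtain relaxed equilibria from occupation measures, while He, Tan, and Zou \cite{HTZ} and Ferrari and Pajola \cite{FP} use the Bank--El Karoui representation. Most recently, Cosso, D'Andolfi, and Dumitrescu \cite{CDD} have constructed randomised equilibria from reflected forward--backward equations. Our subject is the existence theorem of Possama\"i and Talbi \cite[Theorem 4.5]{PT}. There, the population enters both the drift and the volatility, and the criterion is a general concave function of the law of the player, so that time-inconsistent preferences are allowed.

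\medskip
Most of the work in the original proof comes from the fact that the set $\cR(m)$ of admissible laws moves with the distribution $m$ of the population. We write all these sets as affine images of a single compact convex set $\cK$, whose elements are joint laws of a stopping time and the noise. When the whole population uses $\bQ\in\cK$, its distribution $m_\bQ$ is the fixed point of a contraction, and hence is continuous in $\bQ$. What remains is a symmetric game on $\cK$ with a continuous payoff, which a classical application of Brouwer's theorem solves in a few lines. The origin of each ingredient is given in Section \ref{sec:comparison}.

\medskip
Section \ref{sec:game} describes the game and states the results. Section \ref{sec:examples} checks the assumptions on the usual models and gives two counterexamples which delimit the theorem. The proofs are in Section \ref{sec:proofs}, and Appendix \ref{app} recalls two classical lemmata. No result of \cite{PT} is used.

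\medskip
{\footnotesize\textbf{Notations.} We fix $T>0$, $p\in[1,\infty)$ and positive integers $d$, $d'$. We set $\cC^d\coloneqq C([0,T];\R^d)$ and $|x|_t\coloneqq\sup_{s\le t}|x_s|$ for $x\in\cC^d$. The law of a random variable $Z$ is $\cL(Z)$, and its $\bL^p$-norm is $\|Z\|_p$. For a complete separable metric space $E$, the set $\cP_p(E)$ of laws with a finite moment of order $p$ carries the Wasserstein distance $\cW_p$. Convergence for $\cW_p$ amounts to weak convergence together with uniform integrability of the $p$-th power of the distance to a point.\par}

\section{Mean-field game in weak formulation}\label{sec:game}

\subsection{Formulation of the problem}

We equip $\Omega\coloneqq[0,T]\times\cC^d$ with the distance $|s-s'|+|x-x'|_T$ and write $(\tau,X)$ for its coordinates. Put $I_t\coloneqq\mathbf 1_{\{t<\tau\}}$. The filtrations generated by $X$, by $I$ and by $(X,I)$ are $\F^X$, $\F^I$ and $\F$. The data are an initial law $\lambda\in\cP_p(\R^d)$, a criterion $J:\cP_p(\Omega)\times\cP_p(\Omega)\longrightarrow\R$, and Borel coefficients
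\[
a\coloneqq(b,\sigma):[0,T]\times\cC^d\times\cP_p(\Omega)\longrightarrow\R^d\times\R^{d\times d'}.
\]

\begin{assumption}\label{ass}
$(i)$ There is $L>0$ such that, for all $(t,x,x')$ and all random variables $\theta$, $Y$, $Y'$ on a common probability space, with $\theta$ valued in $[0,T]$ and $Y$, $Y'$ valued in $\cC^d$ and $p$-integrable,
\[
\big|a\big(t,x,\cL(\theta,Y)\big)-a\big(t,x',\cL(\theta,Y')\big)\big|\le L\big(|x-x'|_t+\big\||Y-Y'|_t\big\|_p\big),\qquad\big|a\big(t,0,\cL(\theta,0)\big)\big|\le L.
\]
$(ii)$ If $m_n\longrightarrow m$ in $\cP_p(\Omega)$, then $a(t,\cdot,m_n)\longrightarrow a(t,\cdot,m)$ pointwise, for almost every $t$.
\end{assumption}

The standing Lipschitz conditions of \cite[Section 2.1]{PT} are a special case, see Section \ref{sec:coeff}. Taking $x'=0$ and $Y'=0$ in $(i)$ gives
\begin{equation}\label{eq:growth}
|a(t,x,m)|\le L\big(1+|x|_t+\E^m[|X|_t^p]^{1/p}\big).
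\end{equation}

\begin{definition}\label{def:R}
Given $m\in\cP_p(\Omega)$, a law $\bP\in\cP_p(\Omega)$ belongs to $\cR(m)$ when

\smallskip
$\quad(a)$ $X_0$ has law $\lambda$ under $\bP$;

\smallskip
$\quad(b)$ $M\coloneqq X-X_0-\int_0^\cdot b(s,X,m)\dd s$ and $MM^\top-\int_0^\cdot(\sigma\sigma^\top)(s,X,m)\dd s$ are $(\bP,\F)$--local martingales;

\smallskip
$\quad(c)$ for each $t$, $\cF^I_t$ and $\cF^X_T$ are conditionally independent given $\cF_t^X$ under $\bP$.

\smallskip
A \emph{mean-field equilibrium} (MFE) is a law $m$ such that $m\in\cR(m)$ and $J(m,m)\ge J(\bP,m)$ for all $\bP\in\cR(m)$.
\end{definition}

\begin{remark}
These are \cite[Definitions 4.1 and 4.3]{PT}, up to two conventions. First, \cite{PT} does not subtract $X_0$ and asks for true martingales. This presupposes that $\lambda$ has a second moment, and is then equivalent to $(b)$ by the linear growth \eqref{eq:growth}. Second, $(c)$ is printed there with $\F$ in place of $\F^X$, which makes it void. Our proof shows that $(a)$ and $(b)$ imply $(c)$, so both versions define the same set.
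\end{remark}

\subsection{Main results}

\begin{theorem}\label{thm}
Let Assumption {\rm\ref{ass}} hold. If $J$ is continuous and $J(\cdot,m)$ is concave, or only quasi-concave, for every $m$, then the game has an {\rm MFE}.
\end{theorem}

Continuity of $J$ is meant jointly in $(\bP,m)$. The statement of \cite[Theorem 4.5]{PT} mentions only continuity in $m$, but its proof uses joint continuity, both to apply Berge's theorem and to pass to the limit. This is how the theorem has to be read: by Section \ref{sec:separate}, it is false even for affine criteria which are continuous in each variable separately.

\medskip
The notation $b(s,X,m)$ of \cite[Section 4]{PT} could also be read as letting the coefficients depend on the future states of the population. For unbounded Lipschitz coefficients of this kind, existence fails, see Section \ref{sec:anticipating}. For bounded ones it holds, and we include this case for completeness. It plays no role in the proof of Theorem \ref{thm}.

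\begin{proposition}\label{prop}
Let $a$ be bounded, satisfy Assumption {\rm\ref{ass}}$(ii)$, and be such that $|a(t,x,m)-a(t,x',m)|\le L|x-x'|_t$ for all $(t,x,x',m)$. If $J$ is continuous and $J(\cdot,m)$ is concave for every $m$, then the game has an {\rm MFE}.
\end{proposition}

\subsection{Comparison with the literature}\label{sec:comparison}

The proof in \cite[Section 6.1 and Appendix A]{PT} has the same architecture as that of Lacker \cite{Lac} for games of controls. For bounded coefficients, it uses a compactness theorem for semimartingale laws, proves that $m\longmapsto\cR(m)$ is upper and lower hemicontinuous, and applies the theorems of Berge and of Kakutani--Fan--Glicksberg. General coefficients are then truncated. Removing the truncation takes Aldous's criterion, uniform integrability, another limit of martingale problems and an approximation of every competing strategy. We keep one idea from that proof, used there in the two approximation arguments: an admissible law can be realised by an SDE, after which $m$ can be changed while the stopping time and the noise stay fixed. Once this is used to parametrise the game, the steps just listed can be dropped.

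\medskip
The closest work in method is that of Cosso, D'Andolfi, and Dumitrescu \cite[Section 2]{CDD}. They already take the randomised strategy as the unknown and solve a McKean--Vlasov equation for each strategy. They then describe best responses through a reflected backward SDE and apply the Kakutani--Fan--Glicksberg theorem to that correspondence. Their result characterises equilibria, which ours does not. It concerns expected running and terminal rewards, interactions through smooth test functions and initial laws with a fourth moment, and does not contain Theorem \ref{thm}. We never study the best response, and use only the continuity and quasi-concavity of the payoff.

\medskip
The remaining tools are classical. Compactness of randomised stopping times is due to Baxter and Chacon \cite{BC} and Meyer \cite{Mey}, and is used for games of timing, in terms of joint laws with the noise, in \cite[Section 6]{CDL}. The continuity property in Step 1 below is an instance of stable convergence, see Jacod and M\'emin \cite{JM}. Solving McKean--Vlasov equations by contraction is standard, see Sznitman \cite{Szn}. Lemma \ref{lem:fan} is the continuous case of Fan's inequality \cite{Fan}, and its proof goes back to Nash \cite{Nash} and to Nikaid\^o and Isoda \cite{NI}. Our contribution is to show that these tools suffice for the whole theorem.

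\section{Examples}\label{sec:examples}

\subsection{Lipschitz coefficients}\label{sec:coeff}

Let $a(t,x,m)=\bar a(t,x_{\cdot\wedge t},\mu_t)$, where $\bar a$ is continuous in time and uniformly Lipschitz in its last two arguments, and $\mu_t$ is the law under $m$ of one of
\[
X_t,\qquad X_{t\wedge\tau},\qquad(\tau,X_{\cdot\wedge t}),\qquad(\tau,X_{\cdot\wedge t\wedge\tau}).
\]
For fixed $\tau$, each of these is $1$-Lipschitz in $X$ for $|\cdot|_t$, and is bounded by $T$ at $X=0$. This gives Assumption \ref{ass}$(i)$. Each is also continuous on $\Omega$ with linear growth, so $m\longmapsto\mu_t$ is continuous, which gives $(ii)$. The dynamics of \cite{PT} are therefore covered, whether or not the states of stopped players are frozen, and so are their path-dependent versions.

\subsection{A separately continuous criterion without equilibrium}\label{sec:separate}

Take $T=1$, $a=0$ and $\lambda=\delta_0$, so that the player freely chooses the law of $\tau$. For $(s,r)\in[0,1]^2$, set
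\[
k(s,0)\coloneqq s,\qquad k(s,r)\coloneqq s+2\big(1-|2s/r-1|\big)^+\ \text{ if }r>0,
\]
and let $J(\bP,m)\coloneqq\E^\bP\big[k(\tau,\E^m[\tau])\big]$. The function $k$ is bounded. It is continuous in each variable, since $k(s,r)=s$ when $s=0$ or $r\le s$. Hence $J$ is affine and continuous in $\bP$, and continuous in $m$. The only maximiser of $k(\cdot,r)$ is $r/2$ if $r>0$, and $1$ if $r=0$, so it never equals $r$. Under an MFE $m$, $\tau$ would be almost surely equal to the maximiser associated with $r=\E^m[\tau]$, which is impossible.

\subsection{An anticipating drift without equilibrium}\label{sec:anticipating}

Take $T=d=d'=1$, $\lambda=\delta_0$, $\sigma=1$ and $b(t,x,m)=1+\E^m[X_1]$, which is Lipschitz for $\cW_p$. If $m\in\cR(m)$, then $\E^m[X_1]=1+\E^m[X_1]$. There is thus no MFE, whatever the criterion.

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm}}

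\textbf{Step 1: a fixed set of strategies.} Let $\bP^0$ be the product of $\lambda$ and the Wiener measure on $\Omega^0\coloneqq\R^d\times\cC^{d'}$. Write $(\tau,\xi,W)$ for the coordinates of $[0,T]\times\Omega^0$, and $W^t\coloneqq W_{\cdot\vee t}-W_t$. Let $\cK$ be the set of laws $\bQ$ on $[0,T]\times\Omega^0$ with second marginal $\bP^0$, under which
\begin{equation}\label{eq:K}
W^t\text{ is independent of }(\tau\wedge t,\xi,W_{\cdot\wedge t}),\ \text{for every }t\in[0,T].
\end{equation}
We give $\cK$ the topology of weak convergence. It contains $\delta_T\otimes\bP^0$, and it is tight because $[0,T]$ is compact and the other marginal is fixed. Given this marginal, \eqref{eq:K} says that
\[
\E^\bQ\Big[f(\tau\wedge t,\xi,W_{\cdot\wedge t})\big(g(W^t)-\E^{\bP^0}[g(W^t)]\big)\Big]=0,
\]
for all $t$ and all bounded continuous $f$ and $g$. These constraints are linear and closed in $\bQ$, so $\cK$ is convex and compact.

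\medskip
For $\bQ\in\cK$ and $Y\in\bL^p(\bP^0;\cC^d)$, define
\[
\Phi(\bQ,Y)\coloneqq\bQ\circ\big(\tau,Y(\xi,W)\big)^{-1}\in\cP_p(\Omega).
\]
This map is affine in $\bQ$, and the obvious coupling gives
\begin{equation}\label{eq:Phi}
\cW_p\big(\Phi(\bQ,Y),\Phi(\bQ,Y')\big)\le\big\||Y-Y'|_T\big\|_p,
\end{equation}
where the right-hand side does not depend on $\bQ$. If $Y:\Omega^0\longrightarrow\cC^d$ is bounded and continuous, then $\Phi(\cdot,Y)$ is continuous. Such $Y$ are dense in $\bL^p(\bP^0;\cC^d)$, so by \eqref{eq:Phi} every $\Phi(\cdot,Y)$ is a uniform limit of continuous maps. By \eqref{eq:Phi} again, $\Phi$ is jointly continuous.

\medskip
\textbf{Step 2: the contraction.} Call \emph{set-up} a filtered probability space satisfying the usual conditions, with a $d'$-dimensional Brownian motion $W$ and a variable $\xi$ of law $\lambda$ which is measurable at time $0$. On any set-up, let $\bS$ be the Banach space of continuous adapted $\R^d$-valued processes $Y$ with $|Y|_T\in\bL^p$. For some $\beta>0$ chosen below, we use the norm
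\[
\|Y\|_\bS\coloneqq\sup_{t\le T}\mathrm e^{-\beta t}\big\||Y|_t\big\|_p,
\]
which is equivalent to $\||Y|_T\|_p$. Consider the Picard map
\[
\Gamma(Y,m)\coloneqq\xi+\int_0^\cdot b(s,Y,m)\dd s+\int_0^\cdot\sigma(s,Y,m)\dd W_s,\quad(Y,m)\in\bS\times\cP_p(\Omega).
\]
By \eqref{eq:growth} and the Cauchy--Schwarz and Burkholder--Davis--Gundy inequalities, $\Gamma$ takes values in $\bS$, and for some $C>0$ depending only on $(p,T,d,d')$,
\begin{equation}\label{eq:BDG}
\big\||\Gamma(Y,m)-\Gamma(Y',m')|_t\big\|_p\le C\bigg\|\bigg(\int_0^t|a(s,Y,m)-a(s,Y',m')|^2\dd s\bigg)^{1/2}\bigg\|_p.
\end{equation}
In particular $\Gamma(Y,\cdot)$ is continuous, by Assumption \ref{ass}$(ii)$, \eqref{eq:growth} and dominated convergence.

\medskip
We claim that the two maps
\begin{equation}\label{eq:maps}
Y\longmapsto\Gamma(Y,m),\qquad Y\longmapsto\Gamma\big(Y,\Phi(\bQ,Y)\big)
\end{equation}
are $\frac12$-contractions of $\bS$, for all $m\in\cP_p(\Omega)$ and $\bQ\in\cK$. The first is considered on any set-up, and the second on the canonical one, namely $(\Omega^0,\bP^0)$ with the augmented filtration of $(\xi,W)$. In both cases, Assumption \ref{ass}$(i)$ bounds the difference of coefficients in \eqref{eq:BDG} by $Lu_s$, where
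\[
u_s\coloneqq|Y-Y'|_s+\big\||Y-Y'|_s\big\|_p,\quad\text{so that}\quad\|u_s\|_p\le2\mathrm e^{\beta s}\|Y-Y'\|_\bS.
\]
As $u$ is non-decreasing, $\int_0^tu_s^2\dd s\le u_t\int_0^tu_s\dd s$. The Cauchy--Schwarz and Minkowski inequalities then give, for any $p\ge1$,
\[
\bigg\|\bigg(\int_0^tu_s^2\dd s\bigg)^{1/2}\bigg\|_p\le\|u_t\|_p^{1/2}\bigg(\int_0^t\|u_s\|_p\dd s\bigg)^{1/2}\le\frac{2\mathrm e^{\beta t}}{\sqrt\beta}\|Y-Y'\|_\bS.
\]
The claim follows with $\beta\coloneqq(4CL)^2$.

\medskip
Let $X^m$ and $Y^\bQ$ be the respective fixed points of the maps \eqref{eq:maps} on the canonical set-up. The fixed points $y_z$ of a family of $\frac12$-contractions $G_z$ satisfy $\|y_{z'}-y_z\|\le2\|G_{z'}(y_z)-G_z(y_z)\|$. For fixed $Y$, both maps \eqref{eq:maps} are continuous in their parameter, and therefore so are $X^m$ and $Y^\bQ$. Put $m_\bQ\coloneqq\Phi(\bQ,Y^\bQ)$. Then $Y^\bQ$ is a fixed point of $\Gamma(\cdot,m_\bQ)$, so it equals $X^{m_\bQ}$. In summary,
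\begin{equation}\label{eq:consistent}
m\longmapsto X^m\text{ and }\bQ\longmapsto m_\bQ\text{ are continuous, and }m_\bQ=\Phi(\bQ,X^{m_\bQ}).
\end{equation}
On an arbitrary set-up, $(\xi,W)$ has law $\bP^0$. The strong solution $X^m(\xi,W)$ therefore solves $Y=\Gamma(Y,m)$ there as well, and by the claim it is the only solution in $\bS$.

\medskip
\textbf{Step 3: the admissible laws.} We show that, for every $m\in\cP_p(\Omega)$,
\begin{equation}\label{eq:R}
\cR(m)=\{\Phi(\bQ,X^m):\bQ\in\cK\}.
\end{equation}
Let $\bP\in\cP_p(\Omega)$ satisfy $(a)$ and $(b)$. By Lemma \ref{lem:doob}, an extension of $(\Omega,\F,\bP)$, after the usual augmentation, is a set-up on which $\xi=X_0$ and $X=\Gamma(X,m)$. Since $X\in\bS$, we get $X=X^m(\xi,W)$. Since $\tau$ is a stopping time of this set-up, $\bQ\coloneqq\cL(\tau,\xi,W)$ satisfies \eqref{eq:K}. Hence $\bQ\in\cK$ and $\bP=\Phi(\bQ,X^m)$.

\medskip
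Conversely, let $\bQ\in\cK$, and let $\G=(\cG_t)_{t\le T}$ be the usual augmentation under $\bQ$ of the filtration generated by $(\tau\wedge t,\xi,W_{\cdot\wedge t})$, $t\le T$. Then $\tau$ is a $\G$--stopping time, because $\{\tau<t\}=\{\tau\wedge t<t\}$, and $W$ is a $\G$--Brownian motion by \eqref{eq:K}. On this set-up $X^m=\Gamma(X^m,m)$, which gives $(a)$, and $(b)$ relative to $\G$. The two processes in $(b)$ are continuous, null at $0$ and adapted to the filtration of $X^m$. Localised by their own exit times, they remain local martingales in the smaller filtration generated by $(X^m,I)$.

\medskip
For $(c)$, fix $t$ and iterate $\Gamma(\cdot,m)$ starting from $X^m_{\cdot\wedge t}$. By induction, each iterate equals $X^m$ on $[0,t]$, and is adapted on $[t,T]$ to the augmented filtration generated by $X^m_{\cdot\wedge t}$ and $W^t$. The limit $X^m$ is thus almost surely a measurable function of $(X^m_{\cdot\wedge t},W^t)$. As $W^t$ is independent of $\cG_t$, the conditional law of $X^m$ given $\cG_t$ depends only on $X^m_{\cdot\wedge t}$. Since $I_{\cdot\wedge t}$ is $\cG_t$-measurable, $(c)$ follows, and \eqref{eq:R} is proved.

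\medskip
\textbf{Step 4: the equilibrium.} A player who uses $\bQ'\in\cK$ while the population uses $\bQ\in\cK$ receives
\[
F(\bQ',\bQ)\coloneqq J\big(\Phi(\bQ',X^{m_\bQ}),m_\bQ\big).
\]
By Step 1 and \eqref{eq:consistent}, $F$ is continuous. It is quasi-concave in $\bQ'$, since $\Phi$ is affine in its first argument. Lemma \ref{lem:fan} provides $\bQ\in\cK$ with $F(\bQ',\bQ)\le F(\bQ,\bQ)$ for all $\bQ'\in\cK$. By \eqref{eq:consistent} and \eqref{eq:R}, we have $m_\bQ\in\cR(m_\bQ)$, and the last inequality reads $J(\bP,m_\bQ)\le J(m_\bQ,m_\bQ)$ for all $\bP\in\cR(m_\bQ)$. Thus $m_\bQ$ is an MFE.\qed

\subsection{Proof of Proposition \ref{prop}}

Above, the Lipschitz condition in the measure served only for \eqref{eq:growth}, which boundedness now replaces, and for the second map in \eqref{eq:maps}. Step 1, the continuity of $m\longmapsto X^m$ and \eqref{eq:R} therefore remain valid. Let $\cM$ be the set of laws $m$ on $\Omega$ under which $X_0$ has law $\lambda$ and
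\[
\E^m\big[|X_t-X_s|^{4p}\big]\le c|t-s|^{2p},\quad(s,t)\in[0,T]^2.
\]
As $a$ is bounded, we can choose $c$ so that $\cM$ contains every $\Phi(\bQ,X^m)$. The set $\cM$ is convex and weakly closed. By Kolmogorov's criterion it is tight and $\sup_{m\in\cM}\E^m[|X-X_0|_T^{4p}]<\infty$, so that $|X|_T^p$ is uniformly integrable over $\cM$. Hence $\cM$ is compact for $\cW_p$, which induces the weak topology on it. On $\cK\times\cM$, the function
\[
F\big((\bQ',m'),(\bQ,m)\big)\coloneqq J\big(\Phi(\bQ',X^m),m\big)-\cW_p^p\big(m',\Phi(\bQ,X^m)\big)
\]
is continuous, and concave in $(\bQ',m')$. Let $(\bQ,m)$ be given by Lemma \ref{lem:fan}. The choice $(\bQ',m')=(\bQ,\Phi(\bQ,X^m))$ shows that $m=\Phi(\bQ,X^m)$. The choice $m'=m$, with $\bQ'$ arbitrary, then shows by \eqref{eq:R} that $m$ is an MFE.\qed

\appendix
\section{Technical lemmata}\label{app}

\subsection{Representation of martingales}

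The following textbook result is due to Doob, see Ikeda and Watanabe \cite[Chapter II, Theorem 7.1$'$]{IW}. It puts no condition on the rank of $H$.

\begin{lemma}\label{lem:doob}
On a filtered probability space satisfying the usual conditions, let $M$ be a continuous $\R^d$-valued local martingale with $M_0=0$ and $\langle M\rangle=\int_0^\cdot H_sH_s^\top\dd s$, where $H$ is predictable and $\R^{d\times d'}$-valued. Then some extension of the filtered space carries a $d'$-dimensional Brownian motion $W$ such that $M=\int_0^\cdot H_s\dd W_s$.
\end{lemma}

\subsection{Symmetric games}

\begin{lemma}\label{lem:fan}
Let $K$ be a non-empty compact convex subset of a Hausdorff topological vector space. Let $F:K\times K\longrightarrow\R$ be continuous, and quasi-concave in its first argument. Then there is $z\in K$ such that $F(y,z)\le F(z,z)$ for all $y\in K$.
\end{lemma}

\begin{proof}
Otherwise the open sets $\{z:F(y,z)>F(z,z)\}$, $y\in K$, cover $K$, and finitely many of them, indexed by $y_1,\dots,y_n$, already do. For $\alpha$ in the unit simplex of $\R^n$, put
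\[
z_\alpha\coloneqq\sum_{i=1}^n\alpha_iy_i,\qquad g_i(\alpha)\coloneqq\big(F(y_i,z_\alpha)-F(z_\alpha,z_\alpha)\big)^+.
\]
The $g_i$ are continuous and their sum is positive. By Brouwer's theorem, some $\alpha$ satisfies $\alpha_i=g_i(\alpha)/\sum_jg_j(\alpha)$ for all $i$. Then $g_i(\alpha)>0$ whenever $\alpha_i>0$, and quasi-concavity gives the contradiction
\[
F(z_\alpha,z_\alpha)\ge\min_{i:\,\alpha_i>0}F(y_i,z_\alpha)>F(z_\alpha,z_\alpha).\qedhere
\]
\end{proof}

\end{document}
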